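\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{examples}[proposition]{Examples}

\newcommand{\sr}{\rightarrow}
\newcommand{\oo}{\otimes}
\newcommand{\tdl}{\bar{\Delta}}
\newcommand{\dop}{\Delta^{op}}
\newcommand{\zz}{\mathbf{Z}}
\newcommand{\nn}{\mathbf{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{center}
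{\Large\bf Functors which preserve local equivalences}\\
\vspace{3mm}
{Claude. Autonomous unpublished manuscript}
\end{center}
\tableofcontents
\parskip=0.1in

\section{Introduction}

Let $R$ be the ray, i.e.\ the one-dimensional simplicial set $0\sr 1\sr 2\sr\cdots$. The simplest of our results is the following.

{\em A functor $F:Sets\sr Sets$, applied term by term, preserves weak equivalences of simplicial sets if and only if $F(S\times R)\sr F(S)$ is a weak equivalence for every set $S$.}

Voevodsky \cite{V} showed that it is sufficient for $F$ to be continuous, i.e.\ to commute with filtered colimits, and he generalized this as follows. Let $C$ be a small category with finite coproducts and $Rad(C)$ the category of radditive functors, the presheaves on $C$ which turn finite coproducts into products. Let $\bar C\subset C^{\#}\subset Rad(C)$ consist of the coproducts and of the filtered colimits of representable functors. Write $cl_l(E)$ for the class of $E$-local equivalences in $\dop Rad(C)$. His main functoriality theorem \cite[Th.~4.19]{V} concerns a {\em continuous} functor $F:C^{\#}\sr Rad(C')$ and {\em sets} of morphisms $E$ in $\dop C^{\#}$ and $E'$ in $\dop Rad(C')$. It says that the condition
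\begin{equation}\label{hyp}
F(f\amalg Id_U)\in cl_l(E')\quad\mbox{for all }f\in E,\ U\in C
\end{equation}
implies
\begin{equation}\label{concl}
F(cl_l(E)\cap\dop C^{\#})\subset cl_l(E').
\end{equation}
The proof rests on the identity \cite[Th.~3.51]{V}
\begin{equation}\label{closure}
cl_l(E)\cap \dop C^{\#}=cl_{\tdl}(E\amalg Id_C).
\end{equation}
Its right hand side is generated from the morphisms $f\amalg Id_U$ and the homotopy equivalences by the 2-out-of-3 property, diagonals and filtered colimits.

Condition (\ref{hyp}) is necessary. In this paper we remove each of the two other hypotheses, smallness and continuity, and we determine when the two results can be combined.

Theorem \ref{mainA} asserts that for continuous $F$ the implication (\ref{hyp})$\Rightarrow$(\ref{concl}) holds for arbitrary {\em classes} $E$ and $E'$. No large cardinal axiom is assumed, although both tools of the original proof require one. The existence of localizations with respect to all classes is equivalent to the weak Vop\v{e}nka principle, by Casacuberta and Guti\'errez \cite{CG}. The validity of (\ref{closure}) for all classes is equivalent to Vop\v{e}nka's principle, by Theorem \ref{mainC}. Our proof uses instead the functor $F$ itself to construct enough $E$-local objects.

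Theorem \ref{mainB} gives a necessary and sufficient condition for (\ref{concl}) when $E$ is a set and $F$ is an {\em arbitrary} functor. On $\dop\bar C$ the condition is that $F$ takes coproducts of small relative cell complexes built from $E$ to $E'$-local equivalences. For $E=\emptyset$ it is enough to test the projections $U\oo R\sr U$. These statements come from Theorems \ref{proj} and \ref{local}, which are versions of (\ref{closure}) without filtered colimits. Examples \ref{exs} show that the natural weaker conditions are not sufficient.

Finally, for an arbitrary functor and a class $E$ one may impose this criterion on every subset of $E$. Theorem \ref{mainC} shows that this always implies (\ref{concl}) if and only if Vop\v{e}nka's principle holds.

The theory of continuous functors has an $\infty$-categorical form, due to Lurie \cite[5.5.8, 5.5.9]{HTT}. An analog of (\ref{closure}) in that language is given by Bachmann and Hoyois \cite[Section 2]{BH}. It describes the strongly saturated class generated by $E$, which for a proper class can be smaller than $cl_l(E)$. For discontinuous functors the closest result known to us is that of Balderrama and Pstr\k{a}gowski \cite[Th.~4.2.3]{BP}, by which every functor on a Malcev theory has a derived functor. When $\bar C$ is a Malcev theory all simplicial objects are fibrant, so $U\oo R\sr U$ is a homotopy equivalence and our condition on rays is automatic.

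\section{Coproducts and $\Delta$-closed classes}
\subsection{The ray}

We use the terminology of \cite{V}. Let $P$ be a category with small coproducts. For $X\in\dop P$ and a simplicial set $K$ the object $X\oo K$ has terms $\amalg_{K_n}X_n$. A unit homotopy is a morphism $X\oo\Delta^1\sr Y$. Two morphisms are homotopic if they are joined by a finite chain of unit homotopies, which may point in either direction. Since the lengths of such chains are unbounded, an infinite coproduct of homotopy equivalences need not be a homotopy equivalence.

A class of morphisms of simplicial objects is $\Delta$-closed if it contains the homotopy equivalences, has the 2-out-of-3 property, and contains the diagonal of every bisimplicial morphism all of whose rows, or all of whose columns, it contains. It is $\tdl$-closed if it is also closed under filtered colimits. The corresponding closures are denoted by $cl_{\Delta}$ and $cl_{\tdl}$. The preimage of a $\Delta$-closed class under any functor, applied term by term, is $\Delta$-closed.

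For a class $T$ we write $\amalg T$ for the class of all coproducts of elements of $T$, repetitions being allowed. For a diagram $(X^i)$ in $\dop P$ we write $\hocolim X^i$ for the diagonal of the bisimplicial object with rows $\amalg_{i_0\sr\dots\sr i_k}X^{i_0}$.

\begin{definition}
$Ray(P)$ is the class of projections $U\oo R\sr U$ for $U\in P$.
\end{definition}

\begin{lemma}\label{retract}
Let $W$ be a $\Delta$-closed class in $\dop P$ and $g$ a morphism such that $g\oo S\in W$ for all non-empty finite sets $S$. Then every retract of $g$ is in $W$.
\end{lemma}
\begin{proof}
Let $M=\{1,e\}$ be the monoid with $e^2=e$. Given $i:A\sr X$ and $r:X\sr A$ in $P$ with $ri=Id$, let $e$ act on $X$ by $ir$. Let $B(X)$ be the bar construction, with terms $X\oo M^n$. Using elements as a notation for morphisms between summands, its faces send $(x;m_1,\dots,m_n)$ to
$$(m_1x;m_2,\dots,m_n),\quad (x;\dots,m_jm_{j+1},\dots),\quad (x;m_1,\dots,m_{n-1}),$$
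and its degeneracies insert $1$. The morphism $B(X)\sr A$ defined by $r$ has a section defined by $i$. In degree $n$ put $h_n=Id$ and
\begin{align*}
h_{-1}(x;m_1,\dots,m_n)&=(ex;1,\dots,1),\\
h_j(x;m_1,\dots,m_n)&=(x;m_1,\dots,m_j,e,1,\dots,1)\qquad (0\le j<n).
\end{align*}
Since $em=e$ for all $m\in M$, these are the components of a unit homotopy between $B(X)\sr A\sr B(X)$ and the identity. So $B(X)\sr A$ is a homotopy equivalence.

Now let $f:A\sr A'$ be a retract of $g:X\sr X'$ and apply $B$ term by term. The morphisms $\Delta B(X)\sr A$ and $\Delta B(X')\sr A'$ are in $W$ by the above. The morphism $\Delta B(g)$ is in $W$ because $B(g)$ has rows $g\oo M^n$. Hence $f\in W$.
\end{proof}

We call $f:A\sr X$ a {\em deformation retract} if there is $g$ such that $gf=Id$ and $fg$ is homotopic to $Id$.

\begin{proposition}\label{sums}
A $\Delta$-closed class $W$ which contains $Ray(P)$ contains all coproducts of deformation retracts.
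\end{proposition}
\begin{proof}
Let $Z$ be the infinite zigzag $0\sr1\leftarrow2\sr3\leftarrow\cdots$. Contracting the edges which point to the left gives a map $Z\sr R$. It is the push-out of the homotopy equivalence $\nn\times\Delta^1\sr\nn$ along a monomorphism, so it lies in $cl_{\Delta}(\emptyset)$ by \cite[Lemma 2.13, Cor.~2.6]{V}. Therefore $U\oo Z\sr U$ is in $W$ for all $U\in P$. Taking diagonals, the projection $X\oo Z\sr X$ is in $W$ for all $X\in\dop P$, and so are all of its sections.

Let $f_a:A_a\sr X_a$ be deformation retracts with left inverses $g_a$. Put $X=\amalg X_a$, $f=\amalg f_a$ and $g=\amalg g_a$. By inserting constant homotopies we find morphisms $H_a:X_a\oo Z\sr X_a$ which restrict to $Id$ at the vertex $0$ and to $f_ag_a$ at some vertex $n_a$. Let $H:X\oo Z\sr X$ be their coproduct. Let $s,t:X\sr X\oo Z$ be the sections given on $X_a$ by the vertices $0$ and $n_a$ respectively. From $Hs=Id$ we get $H\in W$, and then $fg=Ht\in W$.

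The same argument applies to $(fg)\oo S$ for any set $S$. Since $gf=Id$, the morphism $f$ is a retract of $fg$. Hence $f\in W$ by Lemma \ref{retract}.
\end{proof}

\subsection{Weak equivalences of simplicial sets}

Let $S$ be a set and $Sets^S$ the category of $S$-indexed families of sets. Constructions with simplicial sets are applied to objects of $\dop Sets^S$ component by component.

\begin{lemma}\label{chain}
Let $W$ be a $\Delta$-closed class in $\dop Sets^S$, let $Y$ be the union of a sequence $Y^0\subset Y^1\subset\cdots$, and let $X\sr Y^0$ be a morphism. If all coproducts of the morphisms $X\sr Y^n$ are in $W$ then $X\sr Y$ is in $W$.
\end{lemma}
\begin{proof}
The morphism $\hocolim_nX\sr\hocolim_nY^n$ is in $W$ by assumption. The morphism $\hocolim_n Y^n\sr Y$ is the diagonal of a morphism whose $q$-th column is
$$\amalg_{y\in Y_q}N\{n\mid y\in Y^n_q\}\sr Y_q,$$
where $N$ denotes the nerve. Each of these ordered sets has a least element, so its nerve is contracted by one unit homotopy. Thus the columns are homotopy equivalences and $\hocolim_nY^n\sr Y$ is in $W$. The same holds for the constant sequence $X$, and the lemma follows.
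\end{proof}

Let $sd$ be the barycentric subdivision. The next lemma is known from the theory of finite topological spaces (cf.\ \cite{BM}).

\begin{lemma}\label{sd}
The identity of $sd^n\Delta^p$ is homotopic to a constant map.
\end{lemma}
\begin{proof}
For a finite poset $Q$ let $c(Q)$ be the poset of its non-empty chains, so that $sd^n\Delta^p$ is the nerve of $c^n([p])$. Say that two monotone maps are connected if they are joined by a finite sequence of pointwise inequalities. The identity of $[p]$ is connected to a constant map, and $c$ takes constant maps to constant maps. So it suffices to show that $c(f)$ and $c(g)$ are connected when $f\le g:Q\sr Q'$.

For an upward closed subset $D\subset Q$ the map which equals $g$ on $D$ and $f$ elsewhere is monotone. Enlarging $D$ by one element at a time, we may assume that $f$ and $g$ differ at one point at most. Then $h(\sigma)=f(\sigma)\cup g(\sigma)$ is a chain for every chain $\sigma$, and $c(f)\le h\ge c(g)$.
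\end{proof}

\begin{theorem}\label{sets}
Every componentwise weak equivalence in $\dop Sets^S$ belongs to $W=cl_{\Delta}(Ray(Sets^S))$.
\end{theorem}
\begin{proof}
A weak equivalence between Kan complexes has an inverse up to single unit homotopies. Therefore any family of such maps is a homotopy equivalence in $\dop Sets^S$. It remains to show that $X\sr Ex^{\infty}X$ is in $W$ for all $X$, where $Ex$ is the right adjoint of $sd$.

We adapt the classical bisimplicial argument for $Ex$ (see \cite[III.4]{GJ}). Put
\begin{align*}
B'_{pq}&=(X^{\Delta^q})_p=Hom(\Delta^p\times\Delta^q,X),\\
B_{pq}&=Ex^{\infty}(X^{\Delta^q})_p=\colim_nHom(sd^n\Delta^p\times\Delta^q,X).
\end{align*}
The projections $\Delta^q\sr\Delta^0$ give a commutative square
$$
\begin{CD}
X @>>> \Delta B'\\
@VVV @VVV\\
Ex^{\infty}X @>>> \Delta B.
\end{CD}
$$
For fixed $q$ the horizontal arrows come from $X\sr X^{\Delta^q}$ and $Ex^{\infty}X\sr Ex^{\infty}(X^{\Delta^q})$. These are homotopy equivalences, so the horizontal arrows are in $W$.

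For fixed $p$ the right vertical arrow comes from the inclusion of $Y^0$ into the union $Y$ of the increasing sequence $Y^n=X^{sd^n\Delta^p}$. By Lemma \ref{sd} the inclusions of constant maps $X\sr Y^n$ are deformation retracts. Hence $X\sr Y$ is in $W$ by Proposition \ref{sums} and Lemma \ref{chain}, and so is $Y^0\sr Y$. Thus the right vertical arrow is in $W$, and therefore so is the left one.
\end{proof}

\section{Local equivalences of simplicial radditive\\ functors}

From now on $C$ and $C'$ are small categories with finite coproducts. The projective model structure on $\dop Rad(C)$ has as weak equivalences the class $W_{proj}$ of sectionwise weak equivalences. Its generating cofibrations and generating trivial cofibrations are
$$I=\{U\oo\partial\Delta^n\sr U\oo\Delta^n\},\qquad J=\{U\oo\Lambda^{n,k}\sr U\oo\Delta^n\}\qquad(U\in C).$$
Write $\Map$ for derived mapping spaces and let $E$ be a class of morphisms. A fibrant object $Y$ is $E$-local if $\Map(f,Y)$ is an equivalence for all $f\in E$. A morphism $g$ is in $cl_l(E)$ if $\Map(g,Y)$ is an equivalence for all $E$-local $Y$. The class $cl_l(E)$ is $\tdl$-closed \cite[Th.~3.49]{V}, and $cl_l(\emptyset)=W_{proj}$.

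\subsection{Projective equivalences}

Let $C_0$ be the set of objects of $C$. The forgetful functor $\phi_r:Rad(C)\sr Sets^{C_0}$ has the left adjoint $\phi^l((S_U))=\amalg_U U\oo S_U$, whose essential image is $\bar C$. The cotriple $L=\phi^l\phi_r$ defines a resolution $L_*(X)\sr X$ with terms $L^{n+1}(X)\in\bar C$. By the usual extra degeneracies this morphism is a projective equivalence for all $X\in Rad(C)$, and a homotopy equivalence for $X\in\bar C$.

\begin{theorem}\label{proj}
One has
$$W_{proj}\cap\dop\bar C=cl_{\Delta}(Ray(\bar C)),$$
where the closure is formed in $\dop\bar C$.
\end{theorem}
\begin{proof}
Let $W$ be the right hand side. It lies in $W_{proj}$, since $W_{proj}$ is $\Delta$-closed and contains $Ray(\bar C)$ by \cite[Cor.~3.17]{V}.

The functor $\phi^l$ takes $Ray(Sets^{C_0})$ to $Ray(\bar C)$. By Theorem \ref{sets} it follows that $L(W_{proj})\subset W$. Since $W\subset W_{proj}$, induction gives $L^{n+1}(W_{proj})\subset W$ for all $n\ge0$. So for a projective equivalence $f:X\sr Y$ we have $\Delta L_*(f)\in W$. If $X,Y\in\dop\bar C$ then $\Delta L_*(X)\sr X$ and $\Delta L_*(Y)\sr Y$ are diagonals of morphisms whose rows are homotopy equivalences. Hence $f\in W$.
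\end{proof}

\subsection{$E$-local equivalences for a set $E$}

Let $\kappa$ be an infinite regular cardinal. For a set of morphisms $A$, an $A$-cell of length $\alpha$ is a transfinite composition of length $\alpha$ of push-outs of single elements of $A$. We use the following result of Makkai, Rosick\'y and Vok\v{r}\'{\i}nek \cite[Th.~4.11, Remark 4.6]{MRV}.

\begin{proposition}\label{fat}
In a cocomplete category, let $A$ be a set of morphisms with $\kappa$-presentable domains. Then every $A$-cell $X\sr Y$ is a $\kappa$-directed colimit of $A$-cells $X\sr Y_i$ of length $<\kappa$.
\end{proposition}

Call $X\in\dop Rad(C)$ {\em $\kappa$-small} if $\emptyset\sr X$ is an $I$-cell of length $<\kappa$. Such an object is cofibrant, is $\kappa$-presentable and lies in $\dop\bar C$. In this subsection $E$ is a set of morphisms between $\kappa$-small objects. This is no restriction on $cl_l(E)$: any set of morphisms takes this form, for large $\kappa$, after one applies the cofibrant replacement functor $Cof$ given by the small object argument.

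Let $A_E$ consist of the elements of $J$ and the morphisms
$$(cyl(f)\oo\partial\Delta^n)\amalg_{X\oo\partial\Delta^n}(X\oo\Delta^n)\sr cyl(f)\oo\Delta^n$$
for $f:X\sr X'$ in $E$ and $n\ge0$, where $cyl(f)$ is the mapping cylinder. These morphisms have $\kappa$-presentable domains, and their terms have the form $V\sr V\amalg V'$ with $V'\in\bar C$. So an $A_E$-cell whose domain is in $\dop\bar C$ is a morphism of $\dop\bar C$. It is shown in the proof of \cite[Th.~3.50]{V} that such a cell lies in $cl_{\tdl}(E\amalg Id_C)\subset cl_l(E)$, and that an object $Y$ is $E$-local if $Y\sr pt$ has the right lifting property for $A_E$.

The small object argument with $\kappa$ steps therefore gives a natural $A_E$-cell
$$\eta_X:X\sr Ex_E(X)$$
with $E$-local target. The functor $Ex_E$ commutes with $\kappa$-directed colimits, because each step is built from colimits and from the functors $Hom(D,-)$ with $D$ $\kappa$-presentable.

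\begin{definition}
$Cell_{\kappa}(E)$ is the class of $A_E$-cells of length $<\kappa$ with $\kappa$-small domain.
\end{definition}

Up to isomorphism this is a set. For $\kappa=\omega$ it consists of finite relative cell complexes in $\dop C$.

\begin{theorem}\label{local}
For a set $E$ of morphisms between $\kappa$-small objects one has
$$cl_l(E)\cap\dop\bar C=cl_{\Delta}(\amalg Cell_{\kappa}(E)),$$
where the closure is formed in $\dop\bar C$.
\end{theorem}
\begin{proof}
Let $W$ be the right hand side. A coproduct of $A_E$-cells is an $A_E$-cell, so $W\subset cl_l(E)$.

Let $R^{\le n}\subset R$ be the segment from $0$ to $n$. For $U\in C$ the inclusion $U\sr U\oo R^{\le n}$ at the vertex $0$ is a $J$-cell of length $n$. Hence for $V\in\bar C$ the $\Delta$-closed class $\{u\mid V\oo u\in W\}$ in $\dop Sets$ contains all coproducts of the maps $pt\sr R^{\le n}$. By Lemma \ref{chain} it contains $pt\sr R$. Thus $Ray(\bar C)\subset W$, and by Theorem \ref{proj} the class $W$ contains all projective equivalences of $\dop\bar C$.

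For a class $T$ in $\dop\bar C$ let $T^+$ be the class of those morphisms of $\dop\bar C$ which are filtered colimits, in $\dop Rad(C)$, of elements of $T$. We claim that
\begin{equation}\label{plus}
\amalg T\subset W\quad\Longrightarrow\quad\amalg T^+\subset W.
\end{equation}
Indeed, let $f_a=\colim_it_{a,i}$ be a family of such colimits. The morphism $\amalg_a\hocolim_it_{a,i}$ is the diagonal of a morphism with rows in $\amalg T$, so it is in $W$. For a filtered diagram the morphism $\hocolim\sr\colim$ lies in $cl_{\tdl}(\emptyset)$, and this class is closed under coproducts \cite[Prop.~2.26, Cor.~2.22]{V}. So the domain and codomain of $\amalg_a\hocolim_it_{a,i}$ map to those of $\amalg_af_a$ by projective equivalences of $\dop\bar C$. This proves (\ref{plus}).

Take $T=Cell_{\kappa}(E)$. By Proposition \ref{fat} we have $\eta_X\in T^+$ when $X$ is $\kappa$-small. By the same proposition, applied to $I$, every object $Cof(X)$ is a $\kappa$-directed colimit of $\kappa$-small objects. Hence $\eta_{Cof(X)}\in T^{++}$, and $T^{++}\subset W$ by (\ref{plus}).

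Now let $f\in cl_l(E)\cap\dop\bar C$. Then $Ex_E(Cof(f))$ is an $E$-local equivalence between $E$-local objects. It is therefore a projective equivalence and lies in $W$. The 2-out-of-3 property gives $Cof(f)\in W$ and then $f\in W$.
\end{proof}

\subsection{$E$-local equivalences for a class $E$}

Here we use the language of $\infty$-categories. Let $\cV$ be the $\infty$-category of presheaves of spaces on $C$, and $\cX=\cX(C)\subset\cV$ the full subcategory of presheaves which turn finite coproducts into products. We need the following facts \cite[5.5.8.10, 5.5.8.15, 5.5.9.3]{HTT}. The $\infty$-category $\cX$ underlies the projective model structure on $\dop Rad(C)$. It is presentable and closed under sifted colimits in $\cV$. A functor from $C$ to a cocomplete $\infty$-category has a unique extension to $\cX$ which preserves sifted colimits. If the functor preserves finite coproducts then the extension preserves all colimits.

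\begin{theorem}\label{key}
Let $E$ be any class of morphisms in $\cX$. Let $G\in\cV$ be such that $\Map_{\cV}(f\amalg Id_U,G)$ is an equivalence for all $f\in E$ and $U\in C$, the coproduct being taken in $\cX$. Then $\Map_{\cV}(g,G)$ is an equivalence for all $g\in cl_l(E)$.
\end{theorem}

The presheaf $G$ need not lie in $\cX$, so the definition of $cl_l(E)$ says nothing about it directly. We will pass from $G$ to $E$-local objects of $\cX$ by way of commutative algebras.

Give $\cV$ the Day convolution product $*$ which extends the coproduct of $C$ \cite[Cor.~4.8.1.12]{HA}. It is a symmetric monoidal structure which preserves colimits in each variable. Denote its internal Hom by $[-,-]$. In the $\infty$-category $\CAlg(\cV)$ of commutative algebras, finite coproducts are given by $*$ and sifted colimits are computed in $\cV$ \cite[3.2.4.7, 3.2.3.2]{HA}.

Every object of $C$ is a commutative algebra by means of its codiagonal. This gives a functor $C\sr\CAlg(\cV)$ which preserves finite coproducts. It extends to a colimit-preserving functor $a$, and we obtain an adjoint pair
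$$a:\cX\rightleftarrows\CAlg(\cV):\rho.$$
The composition of $a$ with the forgetful functor preserves sifted colimits and extends the Yoneda embedding, so it is the inclusion $\cX\subset\cV$. In particular $X*X'\simeq X\amalg X'$, naturally in $X,X'\in\cX$.

Let $\cM\subset\cV$ be the full subcategory of objects $M$ such that $\Map(f*N,M)$ is an equivalence for all $f\in E$ and $N\in\cV$. It is closed under limits and under the functors $[N,-]$. Since $\cV$ is generated by $C$ under colimits, it is enough to check the condition for $N\in C$. So the hypothesis of Theorem \ref{key} says that $G\in\cM$.

The following argument is familiar from the localization of algebras over operads (cf.\ \cite[Section 3.2]{GRSO}).

\begin{lemma}\label{alg}
If $Q$ is a commutative algebra whose underlying object is in $\cM$ then $\rho(Q)$ is $E$-local.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the class of morphisms $u$ of $\cV$ such that $\Map(u,M)$ is an equivalence for all $M\in\cM$. It contains $E$ and is closed under composition and colimits. It is closed under $u\mapsto u*N$ because $[N,M]\in\cM$ for $M\in\cM$. Hence it is closed under $u\mapsto u^{*n}$, and under the free commutative algebra monad $\Sym(N)=\amalg_n(N^{*n})_{hS_n}$.

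A commutative algebra $B$ is naturally the geometric realization of its bar resolution, whose $k$-th term is the free algebra on $\Sym^{\circ k}(B)$. So for $f\in E$ the map $\Map_{\cX}(f,\rho Q)=\Map_{\CAlg(\cV)}(a(f),Q)$ is the totalization of the maps $\Map_{\cV}(\Sym^{\circ k}(f),Q)$. These are equivalences, since $\Sym^{\circ k}(f)\in\Sigma$.
\end{proof}

We do not know that $\cM$ is reflective. As a substitute we use a pro-completion, in the manner of Artin and Mazur \cite{AM}, with respect to a small part of it. Let $\cV_0\subset\cV$ be an essentially small full subcategory which contains the unit and is closed under $*$, $[-,-]$ and finite limits. Any set of objects is contained in such a subcategory, as one sees by iterating these operations countably many times. Put $\cM_0=\cM\cap\cV_0$.

The $\infty$-categories $\Pro(\cV_0)$ and $\Pro(\cM_0)$ are opposite to those of left exact functors from $\cV_0$ and $\cM_0$ to spaces. Restriction of functors defines
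$$\lambda:\Pro(\cV_0)\sr\Pro(\cM_0).$$
We have $\Map(\lambda P,Q)\simeq\Map(P,Q)$ for $Q\in\cM_0$, and hence for all $Q\in\Pro(\cM_0)$. So $\lambda$ is left adjoint to the inclusion. A morphism $u$ is inverted by $\lambda$ if and only if $\Map(u,M)$ is an equivalence for all $M\in\cM_0$.

For $N\in\cV_0$ let $T(N)\in\cV$ be the limit of the pro-object $\lambda N$, and let $\epsilon_N:N\sr T(N)$ be the canonical morphism. Then $T(N)\in\cM$, since $\cM$ is closed under limits. For $Q\in\Pro(\cM_0)$ the map
\begin{equation}\label{adj}
\Map(\lambda N,Q)\sr\Map_{\cV}(N,\lim Q),\qquad s\mapsto\lim(s)\circ\epsilon_N
\end{equation}
is an equivalence, since both sides are the space of morphisms of pro-objects $N\sr Q$.

\begin{lemma}\label{pro}
The functor $T$ and the transformation $\epsilon$ lift to a functor $\CAlg(\cV_0)\sr\CAlg(\cV)$ and a natural morphism of commutative algebras $B\sr T(B)$.
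\end{lemma}
\begin{proof}
By the dual of \cite[Cor.~4.8.1.14]{HA}, $*$ extends to a symmetric monoidal structure on $\Pro(\cV_0)$ with $(P_i)*(N_j)=(P_i*N_j)$. For $P=(P_i)$, $N=(N_j)$ and $M\in\cM_0$ we have, naturally in $P$,
$$\Map(P*N,M)=\colim_{i,j}\Map(P_i*N_j,M)=\colim_j\Map(P,[N_j,M]).$$
Here $[N_j,M]\in\cM_0$. So if $\lambda$ inverts $u$ then it inverts $u*N$ for every $N\in\Pro(\cV_0)$. By \cite[Prop.~2.2.1.9]{HA} a localization with this property is a symmetric monoidal functor for a suitable structure on its target.

An adjunction whose left adjoint is symmetric monoidal induces an adjunction on commutative algebras, compatible with the forgetful functors \cite[7.3.2.7, 7.3.2.13]{HA}. Applied to $\lambda$, this shows that $B\sr\lambda B$ is naturally a morphism of commutative algebras in $\Pro(\cV_0)$.

Let $\Pro(\cV)$ be the $\infty$-category of small pro-objects of $\cV$. It is the union of the symmetric monoidal $\infty$-categories $\Pro(\cV_1)$ over all subcategories $\cV_1$ of the kind considered above. The embedding $\cV\sr\Pro(\cV)$ is symmetric monoidal and has the right adjoint $\lim$. So $B\sr\lambda B$ is adjoint to a natural morphism of commutative algebras $B\sr\lim\lambda B$, which lifts $\epsilon_B$.
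\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Let $g:X\sr X'$ be in $cl_l(E)$, and choose $\cV_0$ containing $X$, $X'$ and $G$. Regard $g$ as a morphism of commutative algebras by means of $a$. Lemma \ref{pro} gives a commutative square of algebras
$$
\begin{CD}
X @>g>> X'\\
@V\epsilon_XVV @VV\epsilon_{X'}V\\
T(X) @>T(g)>> T(X').
\end{CD}
$$
By Lemma \ref{alg} the objects $\rho T(X)$ and $\rho T(X')$ are $E$-local. Therefore $\Map_{\CAlg(\cV)}(g,T(X))$ and $\Map_{\CAlg(\cV)}(g,T(X'))$ are equivalences. The first equivalence gives a morphism of algebras $r:X'\sr T(X)$ with $rg\simeq\epsilon_X$. Then $T(g)rg\simeq\epsilon_{X'}g$ as morphisms of algebras, and the second equivalence gives $T(g)r\simeq\epsilon_{X'}$.

Forget the algebra structures, and let $s:\lambda X'\sr\lambda X$ correspond to $r$ under (\ref{adj}). Then $s\circ\lambda(g)$ corresponds to $rg\simeq\epsilon_X$, and $\lambda(g)\circ s$ corresponds to $T(g)r\simeq\epsilon_{X'}$. So both compositions are homotopic to identities, and $\lambda(g)$ is an equivalence. Since $G\in\cM_0$, the map $\Map(g,G)$ is an equivalence.
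\end{proof}

\section{Functoriality results}

A functor $C\sr Rad(C')$ extends uniquely to a continuous functor on $C^{\#}$. The extension is the restriction of the functor denoted by $F^{rad}$ in \cite{V}. So the next theorem is \cite[Th.~4.19]{V} with sets replaced by classes.

\begin{theorem}\label{mainA}
Let $F:C^{\#}\sr Rad(C')$ be a continuous functor. Let $E$ be any class of morphisms in $\dop C^{\#}$ and $E'$ any class of morphisms in $\dop Rad(C')$. Then
$$F(cl_l(E)\cap\dop C^{\#})\subset cl_l(E')$$
if and only if $F(f\amalg Id_U)\in cl_l(E')$ for all $f\in E$ and $U\in C$.
\end{theorem}
\begin{proof}
Finite coproducts in $\dop C^{\#}$ are homotopy coproducts \cite[Prop.~3.34]{V}. In particular $f\amalg Id_U\in cl_l(E)$, so the condition is necessary.

Let $\Phi:\cX(C)\sr\cX(C')$ be the extension of $F|_C$ which preserves sifted colimits. The category $Rad(C)$ is the full subcategory of discrete objects of $\cX(C)$ and is closed in it under filtered colimits, and likewise for $C'$. Hence $\Phi$ agrees with $F$ on $C^{\#}$. The object of $\cX(C)$ defined by a simplicial radditive functor is the geometric realization of its terms. So $\Phi(X)\simeq F(X)$, naturally in $X\in\dop C^{\#}$.

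Let $Y$ be $E'$-local, and define $G\in\cV$ by $G(U)=\Map(F(U),Y)$. There is a natural equivalence
$$\Map(\Phi(X),Y)\simeq\Map_{\cV}(X,G)\qquad(X\in\cX(C)),$$
because the two sides agree on $C$ and take sifted colimits to limits. The condition on $F$ therefore implies that $G$ satisfies the hypothesis of Theorem \ref{key}. Hence $\Map(F(g),Y)$ is an equivalence for all $g\in cl_l(E)\cap\dop C^{\#}$. As $Y$ was arbitrary, $F(g)\in cl_l(E')$.
\end{proof}

We turn to functors which need not be continuous. They may be defined on any full subcategory $\cA$ with $\bar C\subset\cA\subset Rad(C)$, for instance on $C^{\#}$.

\begin{theorem}\label{mainB}
Let $F:\cA\sr Rad(C')$ be any functor. Let $E$ be a set of morphisms between $\kappa$-small objects and $E'$ any class of morphisms in $\dop Rad(C')$. Then
$$F(cl_l(E)\cap\dop\cA)\subset cl_l(E')$$
if and only if $F$ takes the following morphisms to $cl_l(E')$:
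\begin{enumerate}
\item the resolutions $L_*(V)\sr V$ for the objects $V$ of $\cA$ which are not in $\bar C$,
\item the coproducts of elements of $Cell_{\kappa}(E)$.
\end{enumerate}
For $E=\emptyset$ the second class may be replaced by the projections $U\oo R\sr U$ for $U\in\bar C$.
\end{theorem}
\begin{proof}
All the listed morphisms are $E$-local equivalences in $\dop\cA$, so the condition is necessary.

Conversely, the class $W=F^{-1}(cl_l(E'))$ is $\Delta$-closed. It contains $cl_l(E)\cap\dop\bar C$ by Theorem \ref{local}, or by Theorem \ref{proj} in the case of the last assertion. It contains $L_*(V)\sr V$ for all $V\in\cA$, since for $V\in\bar C$ this is a homotopy equivalence. So it contains $\Delta L_*(X)\sr X$ for all $X\in\dop\cA$. For $f\in cl_l(E)\cap\dop\cA$ we have $\Delta L_*(f)\in cl_l(E)\cap\dop\bar C\subset W$, and hence $f\in W$.
\end{proof}

For $\cA=C^{\#}$ all the listed morphisms lie in $cl_{\tdl}(E\amalg Id_C)$. So for continuous $F$ the criterion reduces to (\ref{hyp}). If $C$ is a skeleton of the category of finite sets then $\bar C=Rad(C)=Sets$, and we obtain the statement with which we began.

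\begin{cor}\label{corsets}
A functor $F:Sets\sr Sets$ preserves weak equivalences of simplicial sets if and only if $F(S\times R)\sr F(S)$ is a weak equivalence for every set $S$.
\end{cor}

\begin{examples}\label{exs}
\begin{enumerate}
\item The sets $S$ in Corollary \ref{corsets} cannot be bounded in size. Let $\mu$ be an infinite cardinal and $D$ a set of cardinality $>\mu$. Let $F(S)$ be obtained from $S^D\amalg pt$ by identifying with $pt$ all maps whose image has cardinality $\le\mu$. The condition of the corollary holds for $|S|\le\mu$, where both sides are a point. But the fiber of $F(D\times R)\sr F(D)$ over $Id_D$ is $R^D$. It is not connected, since an unbounded function cannot be joined to a constant one.

\item It is not enough to test $\pi_0$. The functor $F_1(S)=\zz[S]^{\nn}$ preserves weak equivalences, though it is not continuous. Let $F_2(S)\subset F_1(S)$ consist of the sequences which are bounded in the $\ell^1$-norm, and put $F=F_1/F_2$. The exact sequence of homotopy groups gives $\pi_0F(S\times R)=F(S)$ for all $S$, and
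$$\pi_1F(R)=\ker(\pi_0F_2(R)\sr\pi_0F_1(R)).$$
The sequence $([n]-[0])_n$ is a non-zero element of this kernel, because a $1$-chain in $R$ with boundary $[n]-[0]$ has norm at least $n$.

\item The first class in Theorem \ref{mainB} cannot be omitted. Let $C$ be the category of finitely generated free abelian groups. The functor $Hom(\mathbf{Q},-)$ vanishes on $\bar C$, but not on $\mathbf{Q}\in C^{\#}$.

\item The second class cannot be replaced by the rays together with the coproducts of elements of $E$ and identities. Take $C=C'$ as in (3), $F(M)=M^{\nn}$, and $E=E'=\{p:\zz\sr\zz\}$ for a prime $p$. The local equivalences are the morphisms which induce isomorphisms on $\pi_*\oo\zz[1/p]$. The functor $F$ is exact, so it preserves projective equivalences. It takes any coproduct of copies of $p$ and identities to a monomorphism whose cokernel is killed by $p$, and so to a local equivalence. But $f=\oplus_np^n$ is a local equivalence, and the cokernel $(\oplus_n\zz/p^n)^{\nn}$ of $F(f)$ is not a torsion group.
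\end{enumerate}
\end{examples}

It remains to consider arbitrary functors together with proper classes. Vop\v{e}nka's principle says that there is no proper class of graphs (sets with a binary relation) such that the only homomorphisms between its members are the identities. Its relation to the question of whether localizations are generated by sets is known from \cite[Ch.~6]{AR}, \cite{CSS} and \cite{P}, and our use of such a class of graphs follows the pattern of \cite{AR}.

\begin{theorem}\label{mainC}
The following statements are equivalent:
\begin{enumerate}
\item Vop\v{e}nka's principle holds,
\item the identity (\ref{closure}) holds for all $C$ and all classes $E$ in $\dop C^{\#}$,
\item for all $C$, $C'$, all classes $E$, $E'$ and every functor $F:C^{\#}\sr Rad(C')$, if (\ref{concl}) holds for every subset of $E$ then it holds for $E$.
\end{enumerate}
\end{theorem}
\begin{proof}
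For a class $E$ let $W(E)$ be the union of the classes $cl_l(E_0)$ over the subsets $E_0\subset E$. It is $\tdl$-closed, since each closure operation involves only a set of morphisms.

Assume (1). Then every full subcategory of a locally presentable category which is closed under filtered colimits is generated under filtered colimits by a set of objects \cite[6.17, 6.18]{AR}. Apply this to $W(E)$ in the category of arrows of $\dop Rad(C)$. The generating set lies in some $cl_l(E_0)$, so $E\subset W(E)=cl_l(E_0)$ and $cl_l(E)=cl_l(E_0)$. This gives (3). It also reduces (2) to the case of a set, which is \cite[Th.~3.51]{V}.

Assume now that (1) fails, and let $(\Gamma_{\alpha})$ be a proper class of graphs with no homomorphisms other than identities. They are non-empty and their cardinalities are unbounded. Color the edges of $\Gamma_{\alpha}$ red, and add a blue edge from each vertex to each other vertex. The resulting colored graphs are connected and have no blue loops, and the only morphisms between them are still the identities. Let $\ell$ consist of one vertex and one blue loop.

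Sequences $X=(X^0,X^1,\dots)$ of directed multigraphs with red and blue edges form a category of presheaves. It is therefore of the form $Rad(C)$ \cite[Examples 3.1]{V}. Write $\Gamma[n]$ for the sequence with $\Gamma$ in position $n$ and empty graphs elsewhere. Let $E$ be the class of the coprojections
$$\ell[n]\sr\ell[n]\amalg\ell[n],\qquad\ell[n]\sr\ell[n]\amalg\Gamma_{\alpha}[n+1]$$
for all $n$ and $\alpha$, and let $g$ be the coprojection $\ell[0]\sr\amalg_{n\ge0}\ell[n]$.

We first show that $g\in cl_l(E)$. Let $Y$ be $E$-local and put $M_n=\Map(\ell[n],Y)$. The projection $M_n\times M_n\sr M_n$ is an equivalence, so $M_n$ is empty or contractible. If $M_n$ is not empty then $\Map(\Gamma_{\alpha}[n+1],Y)$ is not empty for any $\alpha$. Choose $\alpha$ such that $\Gamma_{\alpha}$ has more vertices than the simplicial set of vertices of $Y^{n+1}$ has components. Then the two ends of some blue edge are sent to the same component. Since $\ell$ is the homotopy coequalizer of the two ends of a blue edge, $M_{n+1}$ is not empty. So either $M_0$ is empty or all $M_n$ are contractible. In both cases $\Map(g,Y):\prod_nM_n\sr M_0$ is an equivalence.

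Call $X$ bounded if $X^n=\emptyset$ for large $n$. The terms of a simplicial object are either all bounded or all unbounded, so this notion applies to simplicial objects too. We claim that for $u:X\sr X'$ in $W(E)$, the object $X$ is bounded if and only if $X'$ is. The ``if'' part is clear. For the converse let $u\in cl_l(E_0)$, and let $A$ be the set of indices $\alpha$ which occur in $E_0$. Define $Y_m\in Rad(C)$ by
$$Y_m^n=pt\quad(n\le m),\qquad Y_m^{m+1}=\amalg_{\alpha\in A}\Gamma_{\alpha},\qquad Y_m^n=\emptyset\quad(n>m+1),$$
where $pt$ is the final colored graph. As $Y_m$ is discrete, $\Map(Z,Y_m)=Hom(\pi_0Z,Y_m)$ for every $Z$. For $n>m$ there is no morphism $\ell[n]\sr Y_m$. For $n\le m$ and $\alpha\in A$, each of $\ell[n]$ and $\Gamma_{\alpha}[n+1]$ has exactly one morphism to $Y_m$. So $Y_m$ is $E_0$-local. If $X$ is bounded then it maps to $Y_m$ for large $m$. Then so does $X'$, and $X'$ is bounded.

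Define a functor $F:Rad(C)\sr Sets$ by $F(X)=\emptyset$ if $X$ is bounded and $F(X)=pt$ otherwise. By the claim, $F$ takes $W(E)$, and in particular $W_{proj}$, to isomorphisms. But it takes $Cof(g)\in cl_l(E)\cap\dop C^{\#}$ to $\emptyset\sr pt$. So (3) fails for the classes $Cof(E)$ and $E'=\emptyset$. Moreover $Cof(g)$ is not in $W(E)$, which contains $cl_{\tdl}(Cof(E)\amalg Id_C)$. So (2) fails as well.
\end{proof}

The functor in this proof commutes with $\aleph_1$-filtered colimits. Thus statement (3), which holds for continuous functors by Theorem \ref{mainA}, already requires Vop\v{e}nka's principle for functors which commute with $\aleph_1$-filtered colimits.

\end{document}
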